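# How many Jarlskog invariants are needed?

Claude

*Autonomous unpublished manuscript*

OUTLINE

1. Introduction: phases versus invariants.
2. Loops of the mass matrix; a Borsuk–Ulam bound.
3. Nondegenerate quarks: why does counting phases fail?
4. Four generations with arbitrary masses: seven invariants.
5. Many generations: $n^2$ invariants.
6. Majorana neutrinos: three or four?
7. Perspectives.

## 1. Introduction

### 1.1 One phase, one invariant

Two statements form the theoretical core of Vysotsky's lectures [1]. The CKM matrix of $n$ generations contains
$$\Phi_n=(n-1)(n-2)/2$$
physical phases [2]. For $n=3$ a single invariant, that of Jarlskog [3], decides whether CP is violated.

Here the second statement is extended to all $n$. One might expect one invariant per phase. This is false for every $n\ge4$, and for large $n$ twice as many are needed.

### 1.2 What is counted?

Let $H_u=M_uM_u^\dagger$ and $H_d=M_dM_d^\dagger$. A change of weak basis conjugates both by the same unitary matrix. Leaving aside the QCD angle $\theta$, CP is conserved exactly when [4]
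$$U^\dagger H_uU=H_u^*,\qquad U^\dagger H_dU=H_d^* \tag{1}$$
for some unitary $U$.

A *CP-odd invariant* is a continuous, real, basis-independent function with $f(H_u^*,H_d^*)=-f(H_u,H_d)$. Imaginary parts of traces and CP-odd rate differences are examples. A sum of their squares is CP-even and does not qualify.

Every CP-odd invariant vanishes when (1) holds. A set of them is *complete* if their simultaneous vanishing implies (1). We define:

- $N(n)$, the smallest size of a complete set for arbitrary quark masses;
- $N_0(n)$, the smallest size for fixed nondegenerate masses, when the invariants are functions of the CKM matrix $V$ alone.

Clearly $N_0\le N$. Jarlskog's result reads $N(3)=N_0(3)=1$.

### 1.3 Some history

For four generations Gronau, Kfir and Loewy found six traces that are complete for nondegenerate masses [5]. Del Aguila and Aguilar-Saavedra found eight for arbitrary masses [6]. Their set is minimal in the sense that traces of lower degree do not suffice.

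A recent treatment of Hermitian $4\times4$ matrices modulo rephasing, which is the nondegenerate problem, uses seven conditions [7]. The seven traces in the criterion of [8] are complex, so they amount to more than seven real conditions.

The authors of [9] obtained $(n-2)^2$ conditions when no element of $V$ vanishes, and asked whether some mechanism forces the number of conditions above $\Phi_n$. For $n=4$ they gave three quartets. These work for generic angles, but all vanish if the first generation decouples. The role of zeros and degeneracies is examined in [10]. I know of no earlier lower bound above $\Phi_n$ that applies to all choices of invariants.

Three Majorana neutrinos have three phases. Four conditions were given in [11], and three were proposed in [12]. Yu and Zhou found a counterexample to the latter set, and found other triples of traces that work only for restricted neutrino masses [13].

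### 1.4 Results

The following minima are derived, each with an explicit complete set.

| Case | Phases | Best earlier complete set | Exact minimum |
|---|---|---|---|
| 4 generations, nondegenerate masses | 3 | 6 [5] | **4** |
| 4 generations, arbitrary masses | 3 | 8 [6] | **7** |
| 3 Majorana neutrinos, distinct nonzero masses | 3 | 4 [11, 13] | **3** |

For every $n$ we prove
$$n^2-n\log_2n-20n\le N(n)\le n^2 , \tag{2}$$
so that $N(n)/\Phi_n\to2$. The excess over $\Phi_n$ is present without mass degeneracies too:
$$N_0(n)\ge\Phi_n+\max(1,\;n^2/8-n)\qquad\text{for all }n\ge4, \tag{3}$$
$$N_0(n)\ge n^2-3n^{3/2}\qquad\text{for }n=2^a(2^a+1). \tag{4}$$

The mechanism asked for in [9] therefore exists, and it is topological. The lower bounds hold for all continuous invariants, while the upper bounds for quarks are attained by polynomials. The topological tools are borrowed from classical non-embedding theorems [14, 15].

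## 2. Loops of the mass matrix; a Borsuk–Ulam bound

### 2.1 Loops

Take $H_u$ diagonal, and join $i$ and $j$ by an edge when $(H_d)_{ij}\ne0$. Rephasing makes the entries on a spanning forest real. Hence CP is conserved if the product of entries around each loop is real.

If $H_u$ is nondegenerate, the matrix $U$ in (1) must be diagonal, and the loop condition is also necessary [5].

### 2.2 The bound

Let $\nu$ be a real vector bundle of rank $m$ over a compact manifold $Y$. Let $\bar w(\nu)=1/w(\nu)$ be its inverse Stiefel–Whitney class [14]. Suppose that $N$ continuous functions on the unit sphere bundle are odd on each fibre and have no common zero.

They define a nowhere vanishing section of $N$ copies of the tautological line bundle over the projective bundle $P(\nu)$. The class $w$ of this line bundle then obeys $w^N=0$. The fibre integral of $w^{m-1+j}$ is $\bar w_j(\nu)$. Thus
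$$\bar w_j(\nu)\neq0\quad\Longrightarrow\quad N\ge m+j . \tag{5}$$
When $Y$ is a point, this is the Borsuk–Ulam theorem.

## 3. Nondegenerate quarks: why does counting phases fail?

### 3.1 More invariants than phases

Keep $H_u$ diagonal and write $H_d=D+\epsilon Z$. Here $D$ is diagonal and $Z$ runs over a compact family of off-diagonal Hermitian matrices.

For small $\epsilon$, the implicit function theorem gives a unique $D$ near the matrix of squared down-quark masses for which $H_d$ has exactly these eigenvalues. By uniqueness, $D$ is unchanged when $Z$ is rephased or conjugated. It is therefore enough to specify $Z$.

Split the generations into two groups of sizes $j$ and $n-j$, and put $K=j(n-j)$. Choose the entries above the diagonal as follows.

- Along a path through each group they equal 1.
- The $K$ entries joining the groups form a vector $x+iy$, where $x,y\in\mathbb R^K$, $|x|=1$ and $x\cdot y=0$.
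- The remaining $\Phi_n+1-K$ entries form a purely imaginary vector $iy'$.

We require $|y|^2+|y'|^2=1$.

Every member of this family violates CP. Indeed, the paths force $U$ in (1) to be constant on each group, so $y'=0$ and $e^{i\varphi}(x+iy)=x-iy$. The scalar product with $x$ gives $e^{i\varphi}=1$. Then $y=0$ as well, which is excluded.

Changing the sign of one group sends $(x,y,y')$ to $(-x,-y,y')$. Complex conjugation sends it to $(x,-y,-y')$. A complete set therefore satisfies the assumptions of (5) for
$$\nu=T\mathbb{RP}^{K-1}\oplus\mathbb R^{\Phi_n+1-K},\qquad \operatorname{rank}\nu=\Phi_n .$$

Let $t$ generate $H^1(\mathbb{RP}^{K-1};\mathbb Z_2)$, and let $2^s$ be the least power of two with $2^s\ge K$. Then
$$\bar w(\nu)=(1+t)^{-K}=(1+t)^{2^s-K}.$$
The top term is nonzero because $2^s-K<K$. We obtain
$$N_0(n)\ge\Phi_n+2^s-K . \tag{6}$$

For $j=3$ the number $K$ is not a power of two, so $N_0(n)>\Phi_n$ whenever $n\ge4$.

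Alternatively, let $2^{s-1}$ be the largest power of two below $\lfloor n^2/4\rfloor$, and take the first $j$ with $K>2^{s-1}$. Then $K\le2^{s-1}+n-1$, so $2^s-K\ge n^2/8-n$. This proves (3).

### 3.2 Four generations, four invariants

Let $z_{ij}=(H_d)_{ij}$ in the basis where $H_u$ is diagonal. The four quantities
$$w_1=z_{12},\quad w_2=z_{13}z_{32},\quad w_3=z_{14}z_{42},\quad w_4=z_{13}z_{34}z_{42}+z_{14}z_{43}z_{32}$$
acquire a common phase under rephasing. With $p_{ab}=\operatorname{Im}(w_a^*w_b)$, define
$$\begin{gathered}J_1=p_{12}+p_{34},\qquad J_2=p_{13}-p_{24},\qquad J_3=p_{14}+p_{23},\\ J_4=\operatorname{Im}\,[z_{34}(z_{41}z_{13}+z_{42}z_{23})].\end{gathered} \tag{7}$$
These are CP-odd polynomials in $V$ and $V^*$.

Suppose that they all vanish. The identity $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$ gives
$$J_1^2+J_2^2+J_3^2=\sum_{a<b}p_{ab}^2 .$$
So all $w_a$ lie on one line through the origin of the complex plane.

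*Case $w_2w_3\neq0$.* Make $z_{13},z_{32},z_{14}$ real. Then all $w_a$ are real, and hence so are $z_{12}$ and $z_{42}$. The equations $\operatorname{Im}w_4=0$ and $J_4=0$ become
$$(z_{13}z_{42}-z_{14}z_{32})\operatorname{Im}z_{34}=0,\qquad (z_{13}z_{14}+z_{32}z_{42})\operatorname{Im}z_{34}=0 .$$
The squares of the two brackets add up to $(z_{13}^2+z_{32}^2)(z_{14}^2+z_{42}^2)>0$. Thus $z_{34}$ is real too.

*Case $w_2w_3=0$.* The conditions $p_{ab}=J_4=0$ are symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$, so we may take $z_{13}=0$.

If also $z_{14}=0$, the only possible loop is $(234)$, and it is real because $J_4=0$. Otherwise make $z_{14}$ real. Rephasing generation 2 makes $z_{12}$, $z_{42}$ and $z_{43}z_{32}$ real together. Rephasing generation 3 then makes $z_{43}$ and $z_{32}$ real.

The set (7) is therefore complete. Together with (3), this gives $N_0(4)=4$.

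### 3.3 Twice as many invariants as phases

Now iterate the construction of Section 3.1. For $n=2^a(2^a+1)$, form $2^a$ groups of $2^a+1$ generations, each with a path of unit entries. Regard the groups as the leaves of a complete binary tree.

At an inner node $v$ of height $h=1,\dots,a$, select $d_v+1$ entries joining its two branches, where $d_v=4^{a+h-1}$. There are $4^{h-1}(2^a+1)^2>d_v$ entries to choose from. Fill them with $x_v+iy_v$, where $|x_v|=1$ and $x_v\cdot y_v=0$. All other entries of $Z$ vanish. Applying the argument of Section 3.1 from the leaves upward, we see that (1) forces every $y_v$ to vanish.

Let $Y$ be the quotient of $\prod_vS^{d_v}$ by sign changes of the groups. It is a tower of projective bundles of dimension
$$d=\sum_vd_v=2^{4a-1}-2^{3a-1},$$
and the collection $(y_v)$ is a tangent vector to it. So (5) applies with $\nu=TY$.

Let $t_v\in H^1(Y;\mathbb Z_2)$ be the class of the line bundle in which one of the selected entries at $v$ takes its values. Wu's formula [14] gives $\int_Y\bar w\,c=\int_Y \mathrm{Sq}^{-1}c$ for any class $c$. Hence
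$$\int_Y\bar w\prod_vt_v=\int_Y\prod_v(t_v+t_v^2+t_v^4+\cdots). \tag{8}$$

For the root $o$, the space $Y$ is an $\mathbb{RP}^{d_o}$ bundle over the product of the two branch manifolds. All other $t_v$ come from this base, whose dimension is $d-d_o<d_o$. In a contributing monomial the exponent of $t_o$ is thus at least $d_o$ and less than $2d_o$. It is a power of two, so it equals $d_o$, and the fibre integral is 1.

Repeating this in each branch shows that (8) equals 1. There are $2^a-1$ inner nodes, so $\bar w_{d-2^a+1}\ne0$. Then (5) gives
$$N_0(n)\ge2^{4a}-2^{3a}-2^a+1\ge n^2-3n^{3/2},$$
which is (4).

## 4. Four generations with arbitrary masses: seven invariants

### 4.1 Why are six not enough?

Let $\vec a_1,\dots,\vec a_5$ be the columns of a real $3\times5$ matrix with orthonormal rows. They span $\mathbb R^3$ and have length at most 1. Consider the positive matrices
$$H_u=\begin{pmatrix}3+\vec a_1\!\cdot\!\vec\sigma&0\\0&6+\vec a_2\!\cdot\!\vec\sigma\end{pmatrix},\qquad H_d=\begin{pmatrix}5+\vec a_3\!\cdot\!\vec\sigma&2+\vec a_5\!\cdot\!\vec\sigma\\2+\vec a_5\!\cdot\!\vec\sigma&5+\vec a_4\!\cdot\!\vec\sigma\end{pmatrix}.$$
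A common rotation of the five vectors is a change of weak basis. Complex conjugation reflects them in a plane.

The two blocks of $H_u$ have disjoint spectra, so (1) would require $U=\operatorname{diag}(U_1,U_2)$. The off-diagonal block of $H_d$ is positive definite, and uniqueness of the polar decomposition gives $U_1=U_2$. A rotation would then agree with a reflection on a spanning set, which is impossible. So the whole family violates CP.

A complete set of $N$ invariants is thus a nowhere vanishing section of $N$ copies of the determinant line bundle over the Grassmannian of 3-planes in $\mathbb R^5$. This requires $w_1^N=0$.

By Pieri's rule, the integral of $w_1^6$ over this Grassmannian is, modulo 2, the number of standard Young tableaux of shape $2\times3$. That number is 5, which is odd. Hence $N(4)\ge7$.

### 4.2 The seven polynomials

Let $A$ and $B$ be the traceless parts of $H_u$ and $H_d$, and put $t_u=\operatorname{Tr}H_u$, $t_d=\operatorname{Tr}H_d$. We use traces of the kind introduced in [5]:
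$$T_{abc}=\operatorname{Im}\operatorname{Tr}(A^aBA^bBA^cB),$$
$$K_1=\operatorname{Im}\operatorname{Tr}(A^2BAB^3),\qquad K_2=\operatorname{Im}\operatorname{Tr}(A^3BAB^3),$$
$$K_3=\operatorname{Im}\operatorname{Tr}(A^2B^2AB^3),\qquad K_4=\operatorname{Im}\operatorname{Tr}(ABAB^2AB^3).$$
We shall prove that the following set is complete:
$$\begin{gathered}T_{012},\quad T_{013},\quad T_{023},\quad T_{123},\quad K_1,\\ G_1=K_3\operatorname{Tr}A^2-3t_ut_dK_2,\qquad G_2=K_4-2t_dK_3 .\end{gathered} \tag{9}$$
Throughout, $A=\operatorname{diag}(a_1,\dots,a_4)$.

### 4.3 Traces for a square loop

First consider the case $B_{12}=B_{34}=0$. The only loop then gives
$$\kappa=\operatorname{Im}(B_{13}B_{32}B_{24}B_{41}).$$
Write $B=D+E$, where $E$ is off-diagonal and
$$D=\operatorname{diag}(\beta+u,\ \beta-u,\ -\beta+v,\ -\beta-v).$$
For diagonal matrices define
$$\{X,Y|Z,W\}=(X_1Y_2-X_2Y_1)(Z_3W_4-Z_4W_3)-(X_3Y_4-X_4Y_3)(Z_1W_2-Z_2W_1).$$

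Traces with an odd number of factors $E$ vanish, and those with at most two are real. With four factors, only the eight walks around the square contribute to the imaginary part:
$$\operatorname{Im}\operatorname{Tr}(XEZEYEWE)=\kappa\,\{X,Y|Z,W\}.$$
Expanding in $D$, we find
$$\begin{aligned}
K_1&=\kappa\,(a_1-a_2)(a_3-a_4)(a_1+a_2-a_3-a_4),\\
K_2&=\kappa\,\{A^3,1|A,1\},\\
K_3&=\kappa\,[\{A^2D,1|A,1\}+\{A^2,1|AD,1\}+\{A^2,A|1,D\}],\\
K_4&=\kappa\,[\{A^2D,1|AD,1\}+\{A^2D,A|1,D\}+\{A,AD|A,D\}\\
&\qquad+\{AD,1|A,AD\}+(a_1-a_2)(a_3-a_4)\tau],
\end{aligned} \tag{10}$$
where $\tau=\sum_{i\le2<j}(a_j-a_i)|B_{ij}|^2$.

In $K_4$ there are fifteen terms with two factors $D$. Five vanish and six cancel in pairs by the antisymmetry of the braces, leaving the four shown.

The last term of $K_4$ contains six factors $E$. To compute it, let $A_\pm$ be the upper and lower blocks of $A$, and let $C$ be the upper right block of $E$. The trace equals
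$$\operatorname{Tr}(A_+S^2CC^\dagger)+\operatorname{Tr}(A_-S'^2C^\dagger C),\qquad S=CA_-C^\dagger,\quad S'=C^\dagger A_+C.$$
Use $S^2=S\operatorname{Tr}S-\det S$, and likewise for $S'$. The imaginary part becomes $\kappa(a_1-a_2)(a_3-a_4)(\operatorname{Tr}S-\operatorname{Tr}S')$, as stated in (10).

### 4.4 Degenerate up quarks

Assume from now on that all seven polynomials (9) vanish.

*Three or four equal eigenvalues.* Diagonalize $B$ in a three-dimensional subspace on which $A$ is scalar. No loops remain, so CP is conserved.

*Two pairs.* Here $A=\operatorname{diag}(a,a,-a,-a)$ with $a\ne0$. Since $A^2$ is scalar, $K_3=0$, and $G_2=0$ gives $K_4=0$.

Diagonalize both diagonal blocks of $B$. Each of the four braces in $K_4$ equals $-8a^3uv$, so $uv\kappa=0$. If $\kappa=0$, the loop is real. If $u=0$ or $v=0$, a further rotation within that pair sets one entry of the loop to zero. In both cases CP is conserved.

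*One pair, $a_1=a_2$.* Let $P,Q$ run over the three spectral projectors of $A$. The array $\operatorname{Im}\operatorname{Tr}(PB^kQB^l)$ is antisymmetric in $P,Q$ and has zero row sums. It is therefore determined by the single number $\operatorname{Im}(s_ks_l^*)$, where $s_k=(B^k)_{34}$.

Up to sign and a nonzero Vandermonde factor, $T_{012}$, $K_1$ and $K_3$ equal $\operatorname{Im}(s_1s_2^*)$, $\operatorname{Im}(s_1s_3^*)$ and $\operatorname{Im}(s_2s_3^*)$. Also, $K_2$ is a multiple of $K_1$, so $G_1=0$ gives $K_3=0$. Hence one rephasing makes $s_1,s_2,s_3$ real. By the Cayley–Hamilton theorem all $s_k$ are then real.

The vectors $B^ke_3$ and $B^ke_4$, $k\ge0$, now have real scalar products. Their real span has an orthonormal basis beginning with $e_3,e_4$, and $A$ and $B$ act in this basis by real matrices. On the orthogonal complement $A$ is scalar and $B$ can be diagonalized. Again CP is conserved.

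### 4.5 Nondegenerate up quarks

The four $T_{abc}$ are linear combinations of the four numbers $\operatorname{Im}(B_{ij}B_{jk}B_{ki})$. The coefficients are the $3\times3$ minors of the invertible matrix $(a_i^k)_{0\le k\le3}$, so they form an invertible matrix. Thus all triangular loops are real.

A square with a nonzero diagonal is then real as well. If CP is violated, we may therefore relabel so that $B_{12}=B_{34}=0$ and $\kappa\ne0$.

Now $K_1=0$ forces $A=\operatorname{diag}(p,-p,q,-q)$, and we may take $|p|>|q|>0$. The three braces in $K_3$ equal
$$4pq(pu-qv),\qquad0,\qquad4(p^3v-q^3u).$$
With $c=4pq\beta(pu+qv)$, the four braces in $K_4$ equal
$$-c,\qquad4\beta(p^3v+q^3u),\qquad-c,\qquad c.$$
Setting $\lambda=u/p$ and $\mu=v/q$, we get
$$\begin{gathered}K_2=4\kappa pq(p^2-q^2)\ne0,\qquad K_3=(\lambda+\mu)K_2,\\ K_4=\Big[\beta(\mu-\lambda)+\frac{\tau}{p^2-q^2}\Big]K_2 .\end{gathered} \tag{11}$$

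The polynomials (9) are homogeneous in $H_u$ and in $H_d$ separately. We normalize $\operatorname{Tr}A^2=2(p^2+q^2)=1$ and $t_d=1$. Positivity of $H_u$ and $H_d$ gives $t_u\ge1$ and
$$\operatorname{Tr}B^2=4\beta^2+2u^2+2v^2+2\sum_{i\le2<j}|B_{ij}|^2\le1 .$$
Consequently $|\beta|\le\frac12$, $|\tau|\le\frac12$ and $|\lambda|\le\sqrt2$.

The equation $G_1=0$ reads $\lambda+\mu=3t_u\ge3$. It follows that
$$3|pq|\le|qu+pv|\le\tfrac12,\qquad (p^2-q^2)^2=\tfrac14-4p^2q^2>\tfrac19 .$$
Substituting into (11), we obtain
$$\left|\frac{K_4}{K_2}\right|<\frac{\lambda+\mu}2+\sqrt2+\frac32<2(\lambda+\mu)=\frac{2K_3}{K_2}.$$
This contradicts $G_2=0$. The set (9) is complete, and $N(4)=7$.

## 5. Many generations: $n^2$ invariants

### 5.1 Upper bound

Condition (1) is equivalent to the reality of the traces of all words in $A$ and $B$ [5]. By Hilbert's basis theorem, finitely many imaginary parts $f_1,\dots,f_L$ are complete. We compress them by the dimension count that is standard for separating invariants [16].

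Take $A$ diagonal and the first row of $B$ real. This leaves $n^2-1$ real parameters. So the set $\Sigma$ of nonzero values of $(f_1,\dots,f_L)$ is semialgebraic of dimension at most $n^2-1$.

For each $s\in\Sigma$, the real $n^2\times L$ matrices annihilating $s$ form a subspace of codimension $n^2$. The union of these subspaces has measure zero. Almost any $n^2$ linear combinations of the $f_i$ are therefore complete.

### 5.2 A quaternionic family

The lower bound in (2) is trivial for $n<14$, so let $r=\lfloor n/2\rfloor-3\ge4$. Arrange the generations in pairs labelled $a,b,c,1,\dots,r$. If $n$ is odd, leave the last generation unmixed. Let $H_u$ be diagonal, with equal entries within each pair and no other coincidences.

Let $\mathbb H$ be the real span of $1,i\sigma_1,i\sigma_2,i\sigma_3$. Take $H_d$ to be a large multiple of the unit matrix, plus the following $2\times2$ blocks and their Hermitian conjugates:
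$$\begin{gathered}(H_d)_{1a}=(H_d)_{1b}=(H_d)_{1c}=1,\qquad (H_d)_{ab}=i\sigma_1,\qquad (H_d)_{ac}=i\sigma_2,\\ (H_d)_{jk}=X_{jk}+iY_{jk},\qquad X_{jk},Y_{jk}\in\mathbb H,\quad 1\le j<k\le r .\end{gathered}$$
We impose
$$\sum_{j=1}^{k-1}|X_{jk}|^2=1\quad(k=2,\dots,r),\qquad \sum_{j<k}|Y_{jk}|^2=\tfrac14 .$$
So $X$ runs over a product of spheres $\mathcal S$, and $Y$ runs over one sphere $\mathcal S'$.

The group $G=SU(2)^{r-1}$ acts on the pairs $2,\dots,r$ by changes of basis. Every $X\in\mathbb H$ obeys $\sigma_2X^*\sigma_2=X$, so complex conjugation is equivalent to $Y\to-Y$.

Introduce $r-1$ real functions that are $G$-invariant and odd in $Y$:
$$\phi_k=\sum_{j=1}^{k-1}\operatorname{Tr}(X_{jk}^\dagger Y_{jk}).$$
We claim that CP is violated wherever all $\phi_k$ vanish.

Suppose that a change of basis sends $Y$ to $-Y$. It commutes with $H_u$, so it consists of $2\times2$ blocks. The fixed entries of $H_d$ force $U_1=U_a=U_b=U_c$, and this matrix commutes with $\sigma_1$ and $\sigma_2$. Removing an overall phase, we have $U_1=1$.

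If $U_j=1$ for all $j<k$, then $(X_{jk}+iY_{jk})U_k=X_{jk}-iY_{jk}$. Multiply by $X_{jk}^\dagger$ and sum over $j$:
$$(1+h)U_k=1-h,\qquad h=i\sum_{j=1}^{k-1}X_{jk}^\dagger Y_{jk}.$$
Here $\|h\|\le\frac12$, and $h$ is Hermitian because $\phi_k=0$. So $U_k$ is both positive and unitary, which gives $U_k=1$ and $Y_{jk}=0$. By induction $Y=0$, which is excluded. The claim follows.

A complete set of $N$ invariants, together with the $\phi_k$, thus gives a $G$-invariant map, odd in $Y$,
$$\mathcal S\times\mathcal S'\to\mathbb C^M\setminus\{0\},\qquad M=\lceil(N+r-1)/2\rceil . \tag{12}$$

### 5.3 A divisibility condition

We use the equivariant Thom isomorphism [17] in the following form. Let a compact Lie group $\Gamma$ act on a compact space $Z$. Let $W$ be an even-dimensional real representation that lifts to the spin group, and let $e(W)$ be the difference of its half-spin representations. Then the sequence
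$$\cdots\to K_\Gamma^*(Z)\xrightarrow{\ e(W)\ }K_\Gamma^*(Z)\to K_\Gamma^*(Z\times S(W))\to K_\Gamma^{*+1}(Z)\to\cdots \tag{13}$$
is exact. The class $e$ is multiplicative under direct sums.

Take $\Gamma=G\times\mathbb Z_2$, with $\mathbb Z_2$ acting by $Y\to-Y$, and let $\chi$ be its sign character. Write the doublet of the $k$-th $SU(2)$ as $2+\xi_k$, and set $\xi_1=0$. The representation ring is $\mathbb Z[\xi_2,\dots,\xi_r,\chi]/(\chi^2-1)$.

Since $\mathrm{Spin}(4)=SU(2)\times SU(2)$, the blocks have, up to sign, the classes
$$e(X_{jk})=\xi_k-\xi_j,\qquad e(Y_{jk})=(2+\xi_j)-\chi\,(2+\xi_k).$$
The $k$-th sphere of $\mathcal S$ has $e_k=\prod_{j<k}(\xi_k-\xi_j)$. This is monic in $\xi_k$, so it is not a zero divisor modulo $e_2,\dots,e_{k-1}$. Applying (13) successively gives
$$K_\Gamma(\mathcal S)=R[\chi]/(\chi^2-1),\qquad R=\mathbb Z[\xi_2,\dots,\xi_r]/(e_2,\dots,e_r).$$

The map (12) is a nowhere vanishing section of $M$ copies of $\chi$. Their Euler class $(1-\chi)^M$ must therefore vanish on $\mathcal S\times\mathcal S'$. By (13), it is a multiple of $\prod e(Y_{jk})$ in $K_\Gamma(\mathcal S)$. Setting $\chi=-1$, we conclude that
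$$\Pi=\prod_{1\le j<k\le r}(4+\xi_j+\xi_k)\quad\text{divides }2^M\text{ in }R. \tag{14}$$

### 5.4 Counting powers of two

For $g$ holomorphic near the origin, define
$$\langle g\rangle=\oint\frac{g(\xi)}{\Delta(\xi)}\prod_{k=2}^r\frac{d\xi_k}{2\pi i},\qquad \Delta=e_2\cdots e_r,\qquad |\xi_2|\ll\cdots\ll|\xi_r|\ll1 .$$
Integrate in the order $\xi_r,\dots,\xi_2$. Each step extracts the coefficient of $\xi_k^{k-2}$ in the remainder modulo the monic polynomial $e_k$. Hence this functional annihilates multiples of each $e_k$, and it takes integer values on integer polynomials.

By (14), the number $2^M\langle Q/\Pi\rangle$ is then an integer, where $Q=\prod_{k=2}^{r-1}(2+\xi_k)$.

To evaluate it, put $\zeta_k=4\xi_k+\xi_k^2$. (A related substitution is used for flow polytopes in [18].) We have
$$\Delta(\xi)\Pi(\xi)=\Delta(\zeta),\qquad (2+\xi_k)\,d\xi_k=\tfrac12d\zeta_k,\qquad d\xi_r=\tfrac14(1+\zeta_r/4)^{-1/2}d\zeta_r .$$
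By homogeneity only the term of degree $m=(r-1)(r-2)/2$ in $\zeta_r$ contributes:
$$\langle Q/\Pi\rangle=(-1)^m\,2^{-r-4m}\binom{2m}{m}\langle\xi_r^m\rangle . \tag{15}$$

In the last factor substitute $\xi_k=\xi_rx_k$ for $2\le k<r$. The $\xi_r$ integral gives 1. The $x_{r-1}$ integral is given by the only pole outside its contour, at $x_{r-1}=1$. What remains is an iterated constant term, taken first in $x_2$, which was evaluated by Zeilberger [19]:
$$\langle\xi_r^m\rangle=\operatorname{CT}\prod_{k=2}^{r-2}\frac1{(1-x_k)^2}\prod_{2\le j<k\le r-2}\frac1{x_k-x_j}=\prod_{l=1}^{r-3}\frac1{l+1}\binom{2l}{l}.$$

The exponent of 2 in $\binom{2l}{l}$ is the number of ones in the binary expansion of $l$. So the largest power of two dividing it is at most $l+1$. The largest power of two dividing $\binom{2m}{m}\langle\xi_r^m\rangle$ is then at most $(m+1)(r-2)!\le r^r$.

Integrality in (15) now requires $M\ge r+4m-r\log_2r$. Since $N\ge2M-r$ and $n-7\le2r\le n$, we get
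$$N\ge(2r-2)(2r-4)-2r\log_2r\ge(n-9)(n-11)-n\log_2n .$$
This completes the proof of (2).

## 6. Majorana neutrinos: three or four?

For leptons the data are $H_l=M_lM_l^\dagger$ and the symmetric matrix $M_\nu$. They transform as $U^\dagger H_lU$ and $U^\dagger M_\nu U^*$. CP is conserved when the pair is equivalent to its complex conjugate.

Take $M_\nu=\operatorname{diag}(m_1,m_2,m_3)$ with distinct positive masses, and write
$$(z_1,z_2,z_3)=\big((H_l)_{23},(H_l)_{31},(H_l)_{12}\big),\qquad z_k=x_k+iy_k .$$
The remaining changes of basis reverse the signs of two of the $z_k$. So CP is conserved exactly when $z_k^*=\eta_kz_k$ for signs obeying $\eta_1\eta_2\eta_3=1$.

Keep two of the invariants of [11]. For $k=1,2$ they are
$$I_k=\operatorname{Im}\operatorname{Tr}\big[H_l(M_\nu M_\nu^\dagger)^kM_\nu H_l^*M_\nu^\dagger\big]=\sum_{ij=12,23,31}m_im_j(m_j^{2k}-m_i^{2k})\operatorname{Im}\big[(H_l)_{ij}^2\big].$$
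The two vectors with components $m_j^{2k}-m_i^{2k}$ are independent and orthogonal to $(1,1,1)$. Hence $I_1=I_2=0$ means that $x_ky_k=s\,m_k$ for a common real $s$.

The Jarlskog invariant is proportional to $\operatorname{Im}(z_1z_2z_3)$, which contains the term $-y_1y_2y_3$. Reverse the sign of this term:
$$I_3=y_1x_2x_3+x_1y_2x_3+x_1x_2y_3+y_1y_2y_3 . \tag{16}$$
This is again a CP-odd invariant. If $s\ne0$, then
$$I_3=s\,x_1x_2x_3\left[\sum_k\frac{m_k}{x_k^2}+\frac{s^2m_1m_2m_3}{(x_1x_2x_3)^2}\right]\ne0 .$$

So $I_1=I_2=I_3=0$ forces $s=0$, and each $z_k$ is real or imaginary. If one of them vanishes, its sign $\eta_k$ is free and CP is conserved. Otherwise $I_3=0$ says that an even number of them are imaginary, and CP is conserved again.

Two invariants cannot suffice. At fixed nonzero $x_1,x_2,x_3$, every point of a small sphere $|y|=\epsilon$ violates CP. By the Borsuk–Ulam theorem, two odd functions on this sphere have a common zero.

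The minimum is therefore three. The set $I_1,I_2,I_3$ works for any mixing and any distinct nonzero neutrino masses.

## 7. Perspectives

Three questions are left open.

**Problem 1.** Find $N(n)$ and $N_0(n)$ exactly for $n\ge5$. Equation (2) fixes only the leading term of $N(n)$.

**Problem 2.** Does $N_0(n)/\Phi_n$ tend to 2? By (2)–(4), its upper limit is 2 and its lower limit is at least $5/4$.

**Problem 3.** The invariant (16) is a polynomial in the neutrino mass basis, but only an analytic function of $M_\nu$ in a general basis. Is there a complete triple that is polynomial in $M_\nu$, or one that also covers vanishing and equal neutrino masses?
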